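\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tl}{\triangleleft}
\newcommand{\twc}{\ast}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\wt}{\widetilde}

\title[Bruhat orders on quasiparabolic classes]{Bruhat orders on
quasiparabolic conjugacy classes of affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A conjugacy class of a Coxeter group which is quasiparabolic in the
sense of Rains and Vazirani carries two Bruhat orders. One is generated
by conjugation with reflections, and the other is inherited from the
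group. Marberg conjectured that they coincide. We disprove this, and we
show that an irreducible affine Weyl group satisfies the conjecture for
all its twisted classes if and only if it has type $\wt A_1$, $\wt A_2$
or $\wt G_2$. There is a counterexample among the ordinary conjugacy
classes of $\wt B_3$, and in $\wt D_4$ the inherited order need not even
be graded. We also determine exactly which classes of point reflections
satisfy the conjecture.
\end{abstract}

\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system. Rains and Vazirani \cite{RV} introduced
quasiparabolic $W$-sets as a common generalisation of the parabolic
quotients $W/W_J$ and the fixed point free involutions in a symmetric
group. Each such set gives rise to Hecke algebra modules and has a Bruhat
order of its own. Marberg \cite{Mar} studied the (possibly twisted)
conjugacy classes $K$ which are quasiparabolic with respect to half the
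length function. For classes of involutions he constructed analogues of
the Kazhdan-Lusztig basis.

There are two natural partial orders on such a class. The
\emph{quasiparabolic order} $\preceq$ is generated by the relations
$x\prec rxr$, where $r$ is a reflection and $rxr$ is longer than $x$.
This is the order which governs Marberg's bases. The \emph{inherited
order} $\le$ is the restriction to $K$ of the Bruhat order on $W$. It is
always true that $x\preceq y$ implies $x\le y$. The converse was raised
by Rains and Vazirani in the remarks following
\cite[Proposition 5.17]{RV}. Marberg records it as an open problem in
\cite[Section 2.1]{Mar}, noting that it holds in all known examples, and
conjectures it in the last section of that paper. He also points out that
it would force $(K,\le)$ to be graded. The evidence includes the fixed
point free involutions and, more generally, twisted identities, whose
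inherited order was studied in \cite{AH,AHH,Hul}.

Our main result is that the conjecture is false, and that it fails in
all but three irreducible affine Weyl groups.

\begin{theorem}\label{th:main}
Let $W$ be an irreducible affine Weyl group. The orders $\preceq$ and
$\le$ coincide on every quasiparabolic twisted conjugacy class of $W$ if
and only if $W$ has type $\wt A_1$, $\wt A_2$ or $\wt G_2$. In the types
$\wt B_n$ $(n\ge 3)$, $\wt C_n$ $(n\ge 4)$, $\wt D_{2n}$ $(n\ge 2)$,
$\wt E_7$, $\wt E_8$ and $\wt F_4$, they differ on an ordinary conjugacy
class of involutions.
\end{theorem}

The counterexamples consist of point reflections. Let $\Phi$ be the
finite root system underlying $W$. For a coweight $\lambda$, let
$K_\lambda$ be the class of the map $v\mapsto -\lambda-v$, and let
$\Phi_\lambda$ consist of the roots whose pairing with $\lambda$ is even.
For these classes we obtain a complete answer.

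\begin{theorem}\label{th:points}
Every class $K_\lambda$ is quasiparabolic. The two orders coincide on
$K_\lambda$ if and only if $\Phi_\lambda=\Phi$, or $\Phi$ has type $G_2$,
or $(\Phi,\Phi_\lambda)$ is one of
\[
(A_n,A_{n-1}),\quad (B_n,D_n),\quad (C_n,C_{n-1}\times C_1),\quad
(F_4,B_4).
\]
If $\Phi$ is simply laced and the orders differ, then $(K_\lambda,\le)$
is not graded.
\end{theorem}

The four pairs in the list are those of the equal rank simple real Lie
algebras of real rank one. Our results make no assertion about finite
Coxeter groups.

The proof is related to an idea of Abdallah and Hultman \cite{AH}. In their
work on Kazhdan-Lusztig-Vogan polynomials, they regard the conjugation
maps $x\mapsto sxs$, $s\in S$, as \emph{special partial matchings}, a
poset theoretic notion which extends Brenti's special matchings
\cite{Bre} by allowing fixed points. We show that the two orders coincide
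precisely when conjugation gives special partial matchings of the
inherited order, and that this can go wrong only at one kind of fixed
point. If the other kind is absent, as it is for point reflections, then
a minimal counterexample can be carried upwards along the matchings
indefinitely. It thereby ends up deep inside a Weyl chamber, much as in
the construction of Lusztig's generic order \cite{Lus}. There, $\le$
becomes the dominance order, whereas the steps which generate $\preceq$
are those of the strong linkage order for $p=2$; cf.\
\cite[II.6]{Jan}. What remains is a parity problem on the Dynkin diagram.

Section \ref{se:prel} fixes notation and lists the results that we quote.
Point reflections are studied in Section \ref{se:points}, where the
counterexamples are constructed. Section \ref{se:SPM} uses lifting
properties to show that every counterexample among point
reflections leads to one of a very particular form. The two theorems are
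proved in Section \ref{se:proofs}.

\section{Preliminaries}\label{se:prel}
Let $(W,S)$ be a Coxeter system of finite rank with length function
$\ell$. We refer to \cite{BB,Hum} for general background.

\subsection{Twisted classes and the Bruhat order}
Put $W^+=W\rtimes\Aut(W,S)$. Length and Bruhat order are extended to
$W^+$ by setting $\ell(w\theta)=\ell(w)$, and
$w\theta\le w'\theta'$ if and only if $\theta=\theta'$ and $w\le w'$. The
group $W$ acts on $W^+$ by $x\twc w=w^{-1}xw$. The orbits are the twisted
conjugacy classes, or \emph{classes} for short. A class is
\emph{ordinary} if it is contained in $W$. All lengths within a class
have the same parity.

The usual lifting property \cite[Proposition 2.2.7]{BB}, applied once on
each side, gives the following.

\begin{lem}\label{le:lift}
Suppose $x\le y$ in $W^+$ and $s\in S$.
\begin{enumerate}[(i)]
\item If $sy<y$ and $ys<y$, then $x\twc s\le y$.
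\item If $sx>x$ and $xs>x$, then $x\le y\twc s$.
\end{enumerate}
\end{lem}

\subsection{Quasiparabolic classes}
\begin{defn}[\cite{RV,Mar}]
A class $K$ is \emph{quasiparabolic} if the following hold for all
$x\in K$, all reflections $r\in W$ and all $s\in S$:
\begin{itemize}
\item If $\ell(x\twc r)=\ell(x)$, then $x\twc r=x$.
\item If $\ell(x\twc r)>\ell(x)$ and $\ell(x\twc rs)<\ell(x\twc s)$, then
$x\twc r=x\twc s$.
\end{itemize}
The order $\preceq$ on $K$ is generated by the relations
$x\prec x\twc r$ with $r$ a reflection and $\ell(x\twc r)>\ell(x)$.
\end{defn}

The same definitions apply to any $W$-set with a height function in place
of $\ell/2$. In particular, $W/W_J$ is quasiparabolic when the height of
a coset is the length of its shortest element \cite[Section 3]{RV}.

Say that $s\in S$ \emph{raises} or \emph{lowers} $x$ if
$\ell(x\twc s)-\ell(x)$ equals $2$ or $-2$, respectively. In a
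quasiparabolic class the only other possibility is $sx=xs$. Then $s$ is
an \emph{inert ascent} of $x$ if $sx>x$, and an \emph{inert descent} if
$sx<x$.

\begin{lem}[{\cite[Sections 2 and 5]{RV}; see also
\cite[Section 2.1]{Mar}}]\label{le:RV}
Let $K$ be a quasiparabolic class. Exactly one element $x_{\min}\in K$ is
lowered by no generator, and it is the unique element of minimal length.
Moreover, if $x\preceq y$ and $s\in S$, then the following hold.
\begin{enumerate}[(i)]
\item If $s$ does not raise $y$, then $x\twc s\preceq y$.
\item If $s$ does not lower $x$, then $x\preceq y\twc s$.
\end{enumerate}
\end{lem}

In particular, $x_{\min}\preceq x$ for all $x\in K$. The next fact is
known \cite{RV,Mar}; we include the short proof.

\begin{lem}\label{le:weaker}
In a quasiparabolic class, $x\preceq y$ implies $x\le y$.
\end{lem}
\begin{proof}
We induct on $\ell(y)$, the case $y=x_{\min}$ being trivial. Suppose $s$
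lowers $y$, and let $x'$ be the shorter of $x$ and $x\twc s$. By Lemma
\ref{le:RV}, $x'\preceq y\twc s$, so that $x'\le y\twc s\le y$. Lemma
\ref{le:lift} shows that $x'\twc s\le y$ as well.
\end{proof}

A pair $(x,y)$ of elements of $K$ is called \emph{exceptional} if
$x\le y$ but $x\not\preceq y$. Its \emph{gap} is $\ell(y)-\ell(x)$. Thus,
the two orders coincide if and only if there is no exceptional pair.

\subsection{Affine Weyl groups}
Let $\Phi$ be a reduced irreducible crystallographic root system spanning
a Euclidean space $V$, with positive roots $\Phi^+$ and Weyl group $W_0$.
Write $\alpha^\vee=2\alpha/(\alpha,\alpha)$. Denote the coroot lattice by
$Q$ and the coweight lattice by
$P=\{\lambda\in V\mid(\alpha,\lambda)\in\Z\text{ for all }\alpha\in\Phi\}$.
By a \emph{hyperplane} we always mean one of the form
$H_{\alpha,k}=\{v\mid(\alpha,v)=k\}$ with $\alpha\in\Phi$, $k\in\Z$. The
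reflection in it is
\[
r_{\alpha,k}(v)=v-((\alpha,v)-k)\alpha^\vee .
\]
These reflections generate the affine Weyl group $W=W_0\ltimes Q$. The
set $S$ consists of the reflections in the walls $H_s$ of the alcove
\[
A=\{v\mid 0<(\alpha,v)<1\text{ for all }\alpha\in\Phi^+\}.
\]

The group $\Aut(W,S)$ is the symmetry group of $A$. Hence $W^+$ is the
group of all isometries of $V$ which permute the hyperplanes. For
$x\in W^+$, $\ell(x)$ is the number of hyperplanes which separate $A$
from $xA$, and a reflection $r$ satisfies $rx<x$ if and only if its
hyperplane is one of these. The closure $\overline A$ is a fundamental
domain for $W$, and the stabiliser in $W$ of a point of $\overline A$ is
a standard parabolic subgroup. See \cite[Chapter 4]{Hum}.

\section{Structural properties of point reflections}\label{se:points}
Throughout this section, $W$ is an irreducible affine Weyl group. For
$\lambda\in P$, define $x_\lambda\in W^+$ by
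\[
x_\lambda(v)=-\lambda-v .
\]
This is the point reflection with \emph{centre} $-\lambda/2$. Every
element of $W^+$ with linear part $-1$ has this form. Conjugation acts by
moving the centre, so the class of $x_\lambda$ is
\[
K_\lambda=\{x_\mu\mid \mu\in W_0\lambda+2Q\}.
\]
It is ordinary if and only if $-1\in W_0$ and $\lambda\in Q$.

A root $\alpha$ is \emph{even} or \emph{odd} for $\lambda$ according to
the parity of $(\alpha,\lambda)$. The even roots form the subsystem
$\Phi_\lambda$, which depends only on $K_\lambda$ up to the action of
$W_0$. We say that $\lambda$ is \emph{deep} when $(\alpha,\lambda)$ is
sufficiently large for every simple root $\alpha$. The required bound
will always be independent of $\lambda$.

\begin{lem}\label{le:qp}
The class $K_\lambda$ is quasiparabolic, and none of its elements has an
inert ascent. A generator $s$ raises $x\in K_\lambda$ if and only if the
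centre of $x$ lies strictly on the same side of $H_s$ as $A$.
\end{lem}
\begin{proof}
Let $c$ be the centre of $x$. Let $a$ be the affine function of the form
$\pm((\alpha,\cdot)-k)$ which vanishes on $H_s$ and is positive on $A$.
Then $a(A)\subseteq(0,1)$, $2a(c)\in\Z$ and $a(xv)=2a(c)-a(v)$. Hence
$H_s$ separates $A$ from $xA$ if and only if $a(c)\le 0$. If $a(c)=0$,
then $s$ commutes with $x$ and is therefore an inert descent.

Suppose $a(c)\ne0$, so that $xH_s\ne H_s$. The number $\ell(x\twc s)$
counts the hyperplanes between $sA$ and $xsA$. Passing from the pair
$(A,xA)$ to the pair $(sA,xsA)$ changes the status of $H_s$ and $xH_s$,
and of no other hyperplane. Since $x$ is an involution, either both of
these separate $A$ from $xA$ or neither does. Thus $s$ raises $x$ if
$a(c)>0$ and lowers $x$ if $a(c)<0$.

Let $y$ be the element of $K_\lambda$ whose centre is in $\overline A$.
Its stabiliser is a standard parabolic subgroup $W_J$, and every other
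element of $K_\lambda$ is lowered by some generator. Consequently,
\[
(\ell(x)-\ell(y))/2=\min\{\ell(w)\mid x=wyw^{-1}\}.
\]
Up to a shift of heights, $K_\lambda$ is therefore isomorphic to the
quasiparabolic set $W/W_J$.
\end{proof}

\begin{lem}\label{le:formulas}
Let $\lambda,\mu\in P$ and $\alpha\in\Phi^+$.
\begin{enumerate}[(i)]
\item We have $\ell(x_\lambda)=\sum_{\delta\in\Phi^+}|(\delta,\lambda)+1|$.
In particular, if $\alpha$ is simple and both $\lambda$ and
$\lambda+\alpha^\vee$ are dominant, then
$\ell(x_{\lambda+\alpha^\vee})=\ell(x_\lambda)+2$.
\item The elements $x_\lambda\twc r_{\alpha,k}$, $k\in\Z$, are precisely
the $x_{\lambda+j\alpha^\vee}$ with $j\equiv(\alpha,\lambda)\pmod 2$.
\item If $(\alpha,\lambda)\ge0$, then $x_\lambda<x_{\lambda+\alpha^\vee}$.
\item If $x_\lambda\le x_\mu$ and $\mu$ is dominant, then $\mu-\lambda$
is a nonnegative integer combination of simple coroots.
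\item If $x_\lambda<x_\mu$ and $\ell(x_\mu)=\ell(x_\lambda)+2$, then
$\mu-\lambda$ is an integer multiple of a coroot.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m=(\alpha,\lambda)$. On $x_\lambda A$, the function $(\alpha,\cdot)$
takes values in $(-m-1,-m)$. This gives the formula in (i). The second
assertion in (i) follows because
$\sum_{\delta\in\Phi^+}(\delta,\alpha^\vee)=2$ for simple $\alpha$. By
reflecting the centre one finds
$x_\lambda\twc r_{\alpha,k}=x_{\lambda-(m+2k)\alpha^\vee}$, which is (ii).

For (iii), note that
$x_{\lambda+\alpha^\vee}=r_{\alpha,-m-2}\,r_{\alpha,-m-1}\,x_\lambda$.
Both $A$ and $x_\lambda A$ lie above $H_{\alpha,-m-1}$, and both $A$ and
$r_{\alpha,-m-1}x_\lambda A$ lie above $H_{\alpha,-m-2}$. Hence each of
the two multiplications goes up in the Bruhat order.

Turning to (iv), suppose $r_{\delta,k}z<z$ for some $z\in W^+$. Then $k$
lies weakly between $0$ and $(\delta,z(0))$, so $r_{\delta,k}z(0)$ is on
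the segment from $z(0)$ to $r_{\delta,0}z(0)$. By iteration, $\lambda$
belongs to the convex hull of $W_0\mu$. Therefore $\mu-\lambda$ is a
nonnegative real combination of simple coroots. It lies in $Q$ because
$x_\mu x_\lambda^{-1}$, the translation by $\lambda-\mu$, belongs to $W$.

In (v), this translation is a product of two reflections. Their
hyperplanes must be parallel, and the claim follows.
\end{proof}

This is already enough to disprove the conjecture.

\begin{example}
Let $\Phi=\{\pm e_i\pm e_j,\pm e_i\}$ have type $B_3$, so that $Q$
consists of the integer vectors with even coordinate sum. Take
$\lambda=(1,1,0)$ and $\mu=(1,1,2)=(-1,1,0)+2(1,0,1)$. Then $K_\lambda$
is an ordinary class which contains $x_\mu$. It is the class of the
product of the three pairwise commuting generators of $\wt B_3$. We have
$\mu=\lambda+e_3^\vee$, so $x_\lambda<x_\mu$, and the lengths are $17$
and $19$. If $x_\lambda\preceq x_\mu$, the two elements would have to be
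conjugate by a single reflection. Lemma \ref{le:formulas}(ii) rules this
out, since $(e_3,\lambda)$ is even.
\end{example}

The example is an instance of the first of two general obstructions.

\begin{prop}\label{pr:patterns}
Suppose one of the following holds.
\begin{enumerate}[(a)]
\item A short simple root $\alpha$ and a long simple root $\gamma$ are
joined by a double bond, $\alpha$ is even for $\lambda$, and $\gamma$ is
odd.
\item Simple roots $\alpha,\gamma,\beta$ form a diagram of type $A_3$
with $\gamma$ in the middle, $\alpha$ and $\beta$ are even for $\lambda$,
and $\gamma$ is odd.
\end{enumerate}
Then $K_\lambda$ contains an exceptional pair. If $\Phi$ is simply laced,
then $(K_\lambda,\le)$ is not graded.
\end{prop}
\begin{proof}
Adding an element of $2Q$ affects neither the class nor the parities, so
we may assume that $\lambda$ is deep. Put $\mu=\lambda+\alpha^\vee$ in
case (a) and $\mu=\lambda+\alpha^\vee+\beta^\vee$ in case (b). By Lemma
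\ref{le:formulas}, $x_\lambda<x_\mu$, and the gap is $2$ or $4$,
respectively.

By Lemma \ref{le:formulas}(ii), adding the coroot of an odd root does not
change the class. In case (a), add $\gamma^\vee$, $\alpha^\vee$,
$\gamma^\vee$ in this order. Each root is odd when its turn comes,
because $(\alpha,\gamma^\vee)=-1$ and $(\gamma,\alpha^\vee)=-2$. In case
(b), add $\gamma^\vee$, $\alpha^\vee$, $\beta^\vee$, $\gamma^\vee$, with
the same effect. In both cases we arrive at $\mu+2\gamma^\vee$, whence
$x_\mu\in K_\lambda$.

In case (a), $x_\lambda\preceq x_\mu$ would mean that the two elements
are conjugate by a reflection. This contradicts Lemma
\ref{le:formulas}(ii), since $\alpha$ is even.

Consider case (b). We claim that if $x_\nu\in K_\lambda$ and
$x_\lambda<x_\nu<x_\mu$, then $\nu$ is $\lambda+\alpha^\vee$ or
$\lambda+\beta^\vee$. Indeed, both steps have gap $2$. Hence
$\nu-\lambda=j\delta^\vee$ and $\mu-\nu=j'\varepsilon^\vee$ for some
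integers $j,j'$ and positive roots $\delta,\varepsilon$. As
$\alpha^\vee+\beta^\vee$ is not proportional to a coroot, we have
$\delta\ne\varepsilon$, so $j$ and $j'$ are determined by $\delta$ and
$\varepsilon$. This leaves finitely many possibilities for
$\nu-\lambda$, independent of $\lambda$. Since $\lambda$ is deep, $\nu$
is dominant. The claim now follows from Lemma \ref{le:formulas}(iv),
applied to both steps.

By Lemma \ref{le:formulas}(ii), none of $x_{\lambda+\alpha^\vee}$,
$x_{\lambda+\beta^\vee}$ and $x_\mu$ is conjugate to $x_\lambda$ by a
reflection. Together with the claim and Lemma \ref{le:weaker}, this shows
that $x_\lambda\not\preceq x_\mu$.

Finally, suppose $\Phi$ is simply laced, so that we are in case (b), and
normalise the roots to have squared length $2$. Then $(\nu,\nu)$ is
constant modulo $4\Z$ for $\nu\in W_0\lambda+2Q$. Adding the coroot of an
even root changes it by $2$ modulo $4\Z$. Thus
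$x_{\lambda+\alpha^\vee}$ and $x_{\lambda+\beta^\vee}$ are not in
$K_\lambda$, and by the claim $x_\mu$ covers $x_\lambda$ in
$(K_\lambda,\le)$. Every element is joined to $x_{\min}$ by a saturated
chain in which each step has gap $2$, obtained by applying lowering
generators. Hence there are saturated chains of different lengths from
$x_{\min}$ to $x_\mu$.
\end{proof}

\section{Special partial matchings}\label{se:SPM}
Let $\Pi$ be a finite poset with maximum $\hat1$ and cover relation
$\tl$.

\begin{defn}[\cite{AH}]
An involution $M:\Pi\to\Pi$ is a \emph{special partial matching}, or
\emph{SPM}, if it has the following properties.
\begin{itemize}
\item $M(\hat1)\tl\hat1$.
\item Each $x\in\Pi$ is fixed by $M$, covers $M(x)$, or is covered by
$M(x)$.
\item Whenever $x\tl z$ and $M(x)\ne z$, we have $M(x)<M(z)$.
\end{itemize}
\end{defn}

We need one part of the lifting property for SPMs
\cite[Lemma 5.2]{AHH}: if $x<\hat1$ and $M(x)\ge x$, then
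$x\le M(\hat1)$.

In the next two results, $W$ is an arbitrary Coxeter group. For twisted
identities, statements of type (ii) below were proved in \cite{AH,AHH}.

\begin{prop}\label{pr:criterion}
For a quasiparabolic class $K$, the following are equivalent.
\begin{enumerate}[(i)]
\item The orders $\preceq$ and $\le$ coincide on $K$.
\item Whenever $s$ lowers $y\in K$, the map $x\mapsto x\twc s$ is an SPM
of $\{x\in K\mid x\le y\}$, ordered by $\le$.
\item If $x\le y$ in $K$, and $s$ lowers $y$ and is an inert descent of
$x$, then $x\le y\twc s$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (i), so that Lemma \ref{le:RV} applies to $\le$, and write
$M(x)=x\twc s$. That lemma shows that $M$ preserves the poset in (ii).
The first two properties of an SPM follow by comparing lengths. Let
$x\tl z$ and $M(x)\ne z$. Since $M$ is injective, it is enough to show
$M(x)\le M(z)$. If $s$ lowers $x$, then $M(x)\le z$ and $s$ raises
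$M(x)$, so $M(x)\le M(z)$. If $s$ raises $z$, then $x\le M(z)$ and $s$
lowers $M(z)$, with the same conclusion. In the remaining case,
$x\le M(x)\le z$ and $x\le M(z)$. The first of these forces $M(x)=x$, and
(ii) is established.

The lifting property for SPMs shows that (ii) implies (iii).

Now assume (iii), and let $x\le y$. We prove $x\preceq y$ by induction on
$\ell(y)$. If $y=x_{\min}$, then $x=y$. Otherwise, choose $s$ which
lowers $y$, and let $x'$ be the shorter of $x$ and $x\twc s$. Then
$x'\le y$, and $s$ does not lower $x'$. We have $x'\le y\twc s$: this is
(iii) if $s$ is an inert descent of $x'$, and Lemma \ref{le:lift}(ii) if
it is not. By induction, $x'\preceq y\twc s\prec y$. Lemma
\ref{le:RV}(i) yields $x'\twc s\preceq y$ too. Hence $x\preceq y$.
\end{proof}

So, inert descents are the only possible source of exceptional pairs.
When inert ascents are absent, such pairs can be moved upwards.

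\begin{lem}\label{le:transport}
Let $K$ be a quasiparabolic class in which no element has an inert
ascent, and let $(x,y)$ be an exceptional pair whose gap is as small as
possible. If $s$ raises $x$, then $(x\twc s,y\twc s)$ is an exceptional
pair with the same gap.
\end{lem}
\begin{proof}
Suppose $s$ does not raise $y$. Then it lowers $y$ or is an inert descent
of $y$, so $x\twc s\le y$ by Lemma \ref{le:lift}(i). This pair has a
smaller gap. Hence $x\prec x\twc s\preceq y$, a contradiction.

Thus $s$ raises $y$. Applying Lemma \ref{le:lift}(i) to $x\le y\twc s$,
we obtain $x\twc s\le y\twc s$, and the gap is unchanged. If
$x\twc s\preceq y\twc s$, then $x\preceq y\twc s$, and Lemma
\ref{le:RV}(ii) gives $x\preceq y$, again a contradiction.
\end{proof}

We return to affine Weyl groups.

\begin{prop}\label{pr:normalform}
Suppose a class $K$ of point reflections contains an exceptional pair.
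Then there exist $x_\lambda,x_\mu\in K$ and a nonempty set $T$ of
pairwise orthogonal simple roots, all even for $\lambda$, such that
\[
\mu=\lambda+\sum_{\alpha\in T}\alpha^\vee .
\]
\end{prop}
\begin{proof}
Let $(x,y)$ be exceptional with minimal gap. By Lemma \ref{le:qp}, we may
apply Lemma \ref{le:transport} repeatedly. Doing so never changes the
distance between the two centres.

\smallskip
\noindent\textbf{Claim.} We may assume that $(x,y)=(x_\lambda,x_\mu)$,
where $\lambda$ and $\mu$ are as deep as we please, while $|\mu-\lambda|$
keeps its original value.
\smallskip

Let $c$ be the centre of $x$. Choose a generic point $p\in A$, so that
$p-c$ is orthogonal to no root, and the half-line
$\{p+t(p-c)\mid t\ge0\}$ crosses hyperplanes one at a time. Let
$A=g_0A,g_1A,g_2A,\ldots$ be the alcoves that it visits, where
$g_{i+1}=g_is_{i+1}$ with $s_{i+1}\in S$. The point $c$ lies strictly on
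the same side of $g_iH_{s_{i+1}}$ as $g_iA$. The centre of $x\twc g_i$ is
$g_i^{-1}c$, so $s_{i+1}$ raises $x\twc g_i$ by Lemma \ref{le:qp}. Hence
all the pairs $(x\twc g_i,y\twc g_i)$ are exceptional with minimal gap.

Let $p_i$ be a point of the half-line in $g_iA$. Then $g_i^{-1}p_i$ stays
in $A$, whereas $g_i^{-1}c-g_i^{-1}p_i$ is a $W_0$-conjugate of $c-p_i$.
It follows that $|(\alpha,g_i^{-1}c)|\to\infty$ for every root $\alpha$.
We may therefore assume that $x=x_\lambda$ with $|(\alpha,\lambda)|$
large for all roots. If $(\alpha,\lambda)<0$ for a simple root $\alpha$,
then $r_{\alpha,0}\in S$ raises $x_\lambda$. After finitely many such
steps $\lambda$ is dominant, hence deep. Since $|\mu-\lambda|$ is fixed,
$\mu$ is deep as well. The claim is proved.

\smallskip
By Lemma \ref{le:formulas}(iv), $\mu-\lambda=\sum_{\alpha\in T}n_\alpha
\alpha^\vee$ for a nonempty set $T$ of simple roots and positive integers
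$n_\alpha$. These are bounded in terms of $|\mu-\lambda|$. Thus we may
assume that every $\nu=\lambda+\sum_{\alpha\in T}m_\alpha\alpha^\vee$
with integers $0\le m_\alpha\le n_\alpha$ is dominant. Lemma
\ref{le:formulas}(iii) then gives $x_\lambda\le x_\nu\le x_\mu$ for all
such $\nu$.

Let $\alpha\in T$, and choose $j\in\{1,2\}$ with
$j\equiv(\alpha,\lambda)\pmod2$. If $j\le n_\alpha$, then
$x_\lambda\prec x_{\lambda+j\alpha^\vee}\le x_\mu$, and minimality of the
gap implies $x_\lambda\preceq x_\mu$. Hence $j>n_\alpha$. In other words,
$\alpha$ is even for $\lambda$ and $n_\alpha=1$. Similarly, $\alpha$ is
even for $\mu$, since otherwise
$x_\lambda\le x_{\mu-\alpha^\vee}\prec x_\mu$ would lead to the same
contradiction. Consequently,
\[
\sum_{\beta\in T\setminus\{\alpha\}}(\alpha,\beta^\vee)\equiv0\pmod 2
\qquad\text{for all }\alpha\in T.
\]
Suppose the subdiagram on $T$ has a component with more than one node.
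This component has at least two leaves. A leaf $\alpha$ with neighbour
$\beta$ must satisfy $(\alpha,\beta^\vee)=-2$, so it is the long end of a
double bond. An irreducible Dynkin diagram has at most one such node.
Therefore the roots in $T$ are pairwise orthogonal.
\end{proof}

\section{Comparison of the orders}\label{se:proofs}
We use standard coordinates for the classical root systems. In type
$A_n$, a coweight is represented by a vector in $\Z^{n+1}$, and
$\Phi_\lambda$ has type $A_{k-1}\times A_{n-k}$ if $k$ coordinates are
odd. In type $C_n$, the long roots $2e_i$ are all even precisely when
$\lambda\in\Z^n$, and then $\Phi_\lambda$ has type $C_k\times C_{n-k}$.
In type $B_n$, the long roots are all even precisely when all coordinates
have the same parity, and then $\Phi_\lambda$ has type $B_n$ or $D_n$.
Finally, in type $F_4$ the long roots are all even precisely when
$\Phi_\lambda$ has type $F_4$ or $B_4$.

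\begin{proof}[Proof of Theorem \ref{th:points}]
The first assertion is part of Lemma \ref{le:qp}.

Suppose $K_\lambda$ is not among the classes listed. We show that, after
replacing $\lambda$ by a $W_0$-conjugate, Proposition \ref{pr:patterns}
applies. This also proves the last assertion of the theorem. Recall that
$W_0$ is transitive on the roots of each length.

If the diagram has a double bond and some long root is odd, we may assume
that the long end $\gamma$ of that bond is odd. Reflecting $\lambda$ in
$\gamma$ keeps $\gamma$ odd and changes the parity of the short end, so
condition (a) can be arranged.

In types $D_n$ $(n\ge4)$ and $E_n$, we may assume that the branch node
$\gamma$ is odd. Two of its three neighbours have the same parity. After
a reflection in $\gamma$ if necessary, both are even. This is condition
(b).

The only unlisted classes that remain are those of type $A_n$ or $C_n$
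for which $\lambda$ is an integer vector with at least two coordinates of
each parity. Permute the coordinates so that the first four are odd, odd,
even, even. Then (b) holds.

Conversely, assume that a listed class contains an exceptional pair, and
take $\lambda$, $\mu$ and $T$ as in Proposition \ref{pr:normalform}. In
each case we contradict $\mu\in W_0\lambda+2Q$.

\noindent\textbf{Case 1:} $\Phi_\lambda=\Phi$. Here
$W_0\lambda+2Q=\lambda+2Q$, but $\mu-\lambda\notin2Q$.

\noindent\textbf{Case 2:} type $G_2$. Now $T=\{\alpha\}$, and $\alpha$ is
even for both $\lambda$ and $\mu$. The other simple root has different
parities for $\lambda$ and $\mu$. So, exactly one of $\Phi_\lambda$ and
$\Phi_\mu$ equals $\Phi$, although they are conjugate.

\noindent\textbf{Case 3:} $(A_n,A_{n-1})$. Represent $\lambda$ by a
vector with exactly one odd coordinate, and represent all the other
coweights by vectors with the same coordinate sum. Every element of
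$W_0\lambda+2Q$ then has one odd coordinate, whereas $\mu$ has $1+2|T|$.

\noindent\textbf{Case 4:} $(B_n,D_n)$. All coordinates of $\lambda$ are
odd, and the same holds throughout $W_0\lambda+2Q$. The set $T$ consists
of roots $e_i-e_{i+1}$, so $\mu$ has an even coordinate.

\noindent\textbf{Case 5:} $(C_n,C_{n-1}\times C_1)$. The number of odd
coordinates is constant on $W_0\lambda+2Q$, and it equals $1$ or $n-1$.
If $2e_n\in T$, then $\mu$ differs from $\lambda$ in the parity of an odd
number of coordinates. If not, each root in $T$ changes two coordinates,
and all the coordinates involved have the same parity. Either way, the
number of odd coordinates changes.

\noindent\textbf{Case 6:} $(F_4,B_4)$. All long roots are even for both
$\lambda$ and $\mu$. The coroot of a short root pairs evenly with every
long root. If $T$ contained one of the two long simple roots, the other
would therefore be odd for $\mu$. Hence $T$ consists of a single short
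root. The other short simple root is odd for $\lambda$, and so it is even
for $\mu$. This gives $\Phi_\mu=\Phi$, although $\Phi_\mu$ is conjugate
to $\Phi_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Unless $\Phi$ has type $A_1$, $A_2$ or $G_2$, its diagram contains a
double bond or a subdiagram of type $A_3$. The pairings of a coweight
with the simple roots can be prescribed freely. Hence Proposition
\ref{pr:patterns} provides a class with an exceptional pair.

In all the types named in the second assertion, $-1\in W_0$, so
$K_\lambda$ is ordinary whenever $\lambda\in Q$. In type $C_n$, take
$\lambda=e_1+e_2$. In the other types, take the coroot of a long simple
root which is adjacent to another long simple root; the latter is then
odd. None of these classes is listed in Theorem \ref{th:points}.

It remains to consider a quasiparabolic class $K$ in type $\wt A_1$,
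$\wt A_2$ or $\wt G_2$. By Proposition \ref{pr:criterion}, we may assume
that some $x\in K$ has an inert descent $s$. Then $x$ preserves $H_s$ and
interchanges its two sides. Since $\dim V\le2$, $x$ is the reflection
$s$, a point reflection, or a glide reflection with axis $H_s$. All
classes of point reflections in these three types are listed in Theorem
\ref{th:points}.

Suppose $K$ consists of reflections. By what was just said, an element
with an inert descent has length $1$, so it is $x_{\min}$. As $x_{\min}$
is below every element of $K$, condition (iii) of Proposition
\ref{pr:criterion} holds.

Finally, we show that $K$ cannot consist of glide reflections. Suppose it
does, and let $L$ be the axis of $x_{\min}$. If $t\in S$ satisfies
$tx_{\min}<x_{\min}$, then $t$ is an inert descent by minimality, so
$H_t=L$. Such a generator $t$ exists, because elements of length zero fix
the barycentre of $A$. Now $z=tx_{\min}=x_{\min}t$ is a nontrivial
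translation along $L$. For the same reason, some wall $H_{t'}$ of $A$
separates $A$ from $zA$. We have $H_{t'}\ne L$, since $z$ preserves the
sides of $L$. The alcoves $zA$ and $x_{\min}A=ztA$ are separated by $L$
only. Thus $H_{t'}$ separates $A$ from $x_{\min}A$, so that
$t'x_{\min}<x_{\min}$ and $H_{t'}=L$. This contradiction completes the
proof.
\end{proof}

The product of the four pairwise commuting generators of $\wt D_4$ is a
point reflection $x_\lambda$ with $\Phi_\lambda\ne\Phi$. Theorem
\ref{th:points} therefore shows that the gradedness predicted by the
conjecture fails too.

\begin{cor}
In the affine Weyl group of type $\wt D_4$, the conjugacy class of the
product of the four pairwise commuting generators is quasiparabolic, but
the restriction of the Bruhat order to it is not graded.
\end{cor}

\begin{thebibliography}{99}
\bibitem{AHH} N. Abdallah, M. Hansson and A. Hultman, Topology of posets
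with special partial matchings, \emph{Adv. Math.} \textbf{348} (2019);
arXiv:1712.00264.

\bibitem{AH} N. Abdallah and A. Hultman, Combinatorial invariance of
Kazhdan-Lusztig-Vogan polynomials for fixed point free involutions,
\emph{J. Algebraic Combin.} \textbf{47} (2018); arXiv:1612.07133.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Bre} F. Brenti, The intersection cohomology of Schubert
varieties is a combinatorial invariant, \emph{European J. Combin.}
\textbf{25} (2004).

\bibitem{Hul} A. Hultman, Twisted identities in Coxeter groups,
\emph{J. Algebraic Combin.} \textbf{28} (2008); arXiv:math/0702192.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter
groups}, Cambridge University Press, 1990.

\bibitem{Jan} J. C. Jantzen, \emph{Representations of algebraic groups},
second edition, American Mathematical Society, 2003.

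\bibitem{Lus} G. Lusztig, Hecke algebras and Jantzen's generic
decomposition patterns, \emph{Adv. Math.} \textbf{37} (1980).

\bibitem{Mar} E. Marberg, Bar operators for quasiparabolic conjugacy
classes in a Coxeter group, \emph{J. Algebra} \textbf{453} (2016);
arXiv:1408.0589.

\bibitem{RV} E. M. Rains and M. J. Vazirani, Deformations of permutation
representations of Coxeter groups, \emph{J. Algebraic Combin.}
\textbf{37} (2013); arXiv:1008.1037.
\end{thebibliography}

\end{document}
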